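\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\NN{\mathcal N}
\def\UU{\mathcal U}
\def\XX{\mathcal X}
\def\R{\mathbb R}
\def\Ex{\mathbb E}
\def\Pr{\mathbb P}
\def\nin{\noindent}

\begin{document}

\title{\bf Optimal Confidence Bands\\ under Arbitrary Convex Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
Suppose that an unknown function $f$ belongs to a convex class $\FF$. One observes either a linear image of $f$ in $n$-dimensional gaussian noise, or $n$ independent draws from a distribution which depends linearly on $f$. No further structure of the class or the design is assumed. We construct an estimator $\hat f$ such that the pointwise envelope of a small ball around $\hat f$ in $\FF$, slightly enlarged, is an honest confidence band for $f$ at $m$ given points. In the natural testing metric the radius of the ball is of order $\log(mn)^{1/2}$, however rich $\FF$ may be. This one band has minimax width in all monotone norms simultaneously, up to a factor of order $\log(mn)^{1/2}$ in the gaussian model and $\log(mn)$ in the sampling model. It can be made to adapt to any prescribed list of convex subclasses. The proof rests on an extension of the Le~Cam--Birg\'e test from two to arbitrarily many convex hypotheses.

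\medskip
\nin{\bf Running title.} Confidence Bands under Convex Restrictions

\nin{\bf Keywords and phrases.} adaptivity, additive model, convex hypothesis, Hellinger distance, inverse problem, minimax width, modulus of continuity, shape restriction

%=====================
\section{Introduction}
%=====================

A confidence band for an unknown function $f$ is a pair of data-dependent functions $\hat\ell\le\hat u$. It is called honest for a class $\FF$ if
\begin{equation}\label{honest}
	\Pr_f\{\hat\ell\le f\le\hat u\}\ \ge\ 1-\alpha\quad\mbox{for all } f\in\FF .
\end{equation}
Useful honest bands exist only if $\FF$ is restricted, and the restrictions which can be defended in applications are often qualitative. Examples are monotonicity, convexity, additivity, or nonnegativity of a mixing measure. Each of these defines a convex set of functions.

Honest bands under shape restrictions go back to Davies~(1995) and Hengartner and Stark~(1995). D\"umbgen~(2003) showed that multiscale tests yield bands of optimal width for isotonic or convex functions of one variable. His method has been carried over to median curves by D\"umbgen and Johns~(2004), to several variables by Datta et al.~(2024), and to random designs by Doss and VandenBerg~(2026). It requires a small family of kernel estimators whose bias has a known sign on $\FF$. Such a family has to be found for each class and each observation scheme, and its optimality has to be proved separately each time.

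For a {\sl single} value $f(x)$ there is a general theory. On any convex class the attainable precision is determined by a modulus of continuity; see Donoho and Liu~(1991), Donoho~(1994), Cai and Low~(2004), and Juditsky and Nemirovski~(2009). To see why this does not settle the problem for bands, let $\omega(x,g)$ be the length of the range of $h(x)$, as $h$ runs through all members of $\FF$ which are hard to distinguish from $g$. If $g$ is the true function, every honest band has expected width at least of order $\omega(x,g)$ at $x$. If width is measured by some norm $\|\cdot\|$, this gives the first of the two quantities
$$
	\sup_{g\in\FF}\,\|\omega(\cdot,g)\|
	\qquad\mbox{and}\qquad
	\Bigl\|\,\sup_{g\in\FF}\omega(\cdot,g)\Bigr\|
$$
as a minimax lower bound. Minimax intervals combined with Bonferroni's inequality attain only the second one, up to a logarithmic factor. The two agree for the supremum norm, but not in general. For bounded isotonic functions and the $L^1$-norm, the first is of order $n^{-1/3}$. The second does not even tend to zero, because $g$ may jump anywhere.

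We prove that the first quantity is attainable up to a logarithmic factor, for every convex class, and by a band which does not depend on the norm. This applies to isotonic or convex regression with any design in any dimension, to additive models, to constrained linear inverse problems, and to mixture models. The result follows from a pointwise statement. There is an estimator $\hat f\in\FF$ such that the envelope of
$$
	\{h\in\FF : d(\hat f,h)\le\lambda\}
$$
is an honest band, apart from a rounding term. Here $d$ is a metric in which functions at distance one are hard to distinguish, and $\lambda^2$ is logarithmic in the sample size and the number of points. In nonparametric problems such a ball is far too small to contain $f$. Nevertheless its envelope does.

Envelopes of this kind are known as strict bounds in the literature on inverse problems. There one uses a ball around the data which does contain the true signal, so that its radius is of order $n^{1/2}$; see Stark~(1992). A conjecture of Burrus asserted that, for one functional, a dimension-free threshold for the excess residual sum of squares would be enough. It was disproved by Batlle et al.~(2023). Our result shows that an almost dimension-free radius is valid, even for many functionals at once, provided that the center is chosen differently.

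The construction combines two known devices. One is the test between two convex sets of distributions due to Le~Cam~(1973) and Birg\'e~(1984); see also Goldenshluger et al.~(2015). The other is multiplicative reweighting followed by averaging, as in Freund and Schapire~(1999). The closest relative of our key inequality which we know of is in the work of Bousquet et al.~(2019, 2021) on hypothesis selection. They estimate a distribution so that its total variation distance from each of finitely many given distributions hardly exceeds that of the true one. We need a statement of this type for arbitrary convex sets, in euclidean or Hellinger distance.

The generality has a price. We do not recover the sharp constants of D\"umbgen~(2003), and for particular classes the logarithmic factor may be avoidable. The estimator is defined through a sequence of convex optimization problems, and we make no claim about its practical efficiency.

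%===================================
\section{Basic setting and overview}
%===================================

Throughout, $0<\alpha\le1/8$, and $\FF$ is a nonempty class of real functions on a common domain. It is convex unless stated otherwise. The band is wanted on a set $\XX$ of $m$ points, and (\ref{honest}) refers to these points. Only $\log m$ will matter, so $\XX$ may be a very fine grid. A band on $\XX$ extends to the whole domain if one takes the envelope of all members of $\FF$ passing through it. Other linear functionals of $f$, such as derivatives, may be treated as additional points.

We consider two models. Here $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to $\R^n$ or to $L^2(\nu)$.

\medskip
\nin{\bf (G)} One observes $Y\sim\NN_n(Af,\sigma^2I)$, where $A$ is a known linear map into $\R^n$ and $\sigma>0$ is known. We put
$$
	d(g,h):=\|Ag-Ah\|_2/\sigma\quad\mbox{and}\quad\gamma:=1 .
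$$

\nin{\bf (S)} One observes independent random variables $Y_1,\ldots,Y_n$ in an arbitrary measurable space. They have density $p_f$ with respect to a $\sigma$-finite measure $\nu$, where $f\mapsto p_f$ is affine. We put
$$
	d(g,h):=2n^{1/2}\,\|p_g^{1/2}-p_h^{1/2}\|_2\quad\mbox{and}\quad\gamma:=2 .
$$
Thus $d(g,h)^2=8n(1-\rho(g,h))$ with the affinity $\rho(g,h):=\int(p_gp_h)^{1/2}\,d\nu$.

\medskip
In both models $d$ is a pseudometric, $d^2$ is convex on $\FF\times\FF$, and
\begin{equation}\label{tv}
	|\Pr_g(E)-\Pr_h(E)|\ \le\ d(g,h)/2\quad\mbox{for any event } E .
\end{equation}
In model (G) this is Pinsker's inequality. In model (S) the left hand side is at most $(1-\rho^{2n})^{1/2}\le(2n(1-\rho))^{1/2}$.

Let $D$ be the diameter of $\FF$ with respect to $d$. In model (S) one always has $D^2\le8n$. In model (G) we assume that $D<\infty$ until Theorem~\ref{unbounded}, where this assumption is removed.

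For $g\in\FF$, $x\in\XX$ and $r>0$ define
\begin{eqnarray*}
	\ell_r(x,g)&:=&\inf\{h(x):h\in\FF,\ d(g,h)\le r\},\\
	u_r(x,g)&:=&\sup\{h(x):h\in\FF,\ d(g,h)\le r\},\\
	\omega_r(x,g)&:=&u_r(x,g)-\ell_r(x,g)\ \in\ [0,\infty].
\end{eqnarray*}
The latter is a version of the local modulus of continuity used by Cai et al.~(2013). Replacing $h$ with $g+(s/r)^\gamma(h-g)$ shows that
\begin{equation}\label{scale}
	\omega_r(x,g)\ \le\ (r/s)^\gamma\,\omega_s(x,g)\quad\mbox{for } 0<s\le r .
\end{equation}

The size of a band is measured by $\|\hat u-\hat\ell\|$, where $\|\cdot\|$ is a {\sl monotone seminorm}. By this we mean a seminorm on $\R^{\XX}$ with $\|v\|\le\|w\|$ for $0\le v\le w$, extended to $[0,\infty]^{\XX}$ by monotone limits. Examples are the width at one point, the average width, and all weighted $\ell^q$-norms. For $\GG\subset\FF$ let
$$
	\Omega_r(\GG):=\sup_{g\in\GG}\|\omega_r(\cdot,g)\|
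	\quad\mbox{and}\quad
	R(\GG):=\inf_{(\tilde\ell,\tilde u)}\ \sup_{g\in\GG}\ \Ex_g\|\tilde u-\tilde\ell\| .
$$
The infimum is over all bands, possibly randomized, which are honest for the whole class $\FF$. These competitors may be tailored to $\GG$ and to the seminorm.

Section~\ref{main} contains the main result. In Section~\ref{adapt} we treat adaptivity, local optimality, finite unions of convex classes, and unbounded classes. Two applications are given in Section~\ref{examples}. The proofs occupy Sections~\ref{proofs} to \ref{optim}. The essential step is an inequality for many convex hypotheses in Section~\ref{decision}, which does not refer to bands.

%=================================================================
\section{Optimality for convex classes in terms of monotone norms}
\label{main}
%=================================================================

We begin with the lower bound. It is the usual two-point argument; compare Low~(1997) and Cai et al.~(2013).

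\begin{Theorem}\label{lower}
Let $\FF$ be any class, convex or not, and let $(\tilde\ell,\tilde u)$ be honest for $\FF$. Then
$$
	\Ex_g\bigl(\tilde u(x)-\tilde\ell(x)\bigr)\ \ge\ \omega_1(x,g)/4
	\quad\mbox{for all } g\in\FF,\ x\in\XX .
$$
Consequently $R(\GG)\ge\Omega_1(\GG)/4$ for any $\GG\subset\FF$ and any monotone seminorm.
\end{Theorem}

Now fix an integer $k\ge\max(2,D^2)$ and put
$$
	\lambda:=\bigl(8\log(4mk/\alpha)\bigr)^{1/2},
	\qquad
	\delta(x):=k^{-1}\sup_{g,h\in\FF}\,\bigl(g(x)-h(x)\bigr).
$$
The number $\delta(x)$ plays the role of a rounding error. Since $k\delta(x)=\omega_{\sqrt k}(x,g)$, inequality (\ref{scale}) yields
\begin{equation}\label{delta}
	\delta(x)\ \le\ \omega_1(x,g)\quad\mbox{for all } g\in\FF .
\end{equation}
In particular, $\delta(x)=\infty$ only if every honest band has infinite expected width at $x$.

\begin{Theorem}\label{upper}
In either model there is an estimator $\hat f$ with values in $\FF$ such that
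$$
	\hat\ell(x):=\ell_\lambda(x,\hat f)-\delta(x),
	\qquad
	\hat u(x):=u_\lambda(x,\hat f)+\delta(x)
$$
is an honest confidence band for $\FF$. For all data and all $x\in\XX$,
$$
	\hat u(x)-\hat\ell(x)\ \le\ \omega_\lambda(x,\hat f)+2\,\omega_1(x,\hat f)
	\ \le\ (\lambda^\gamma+2)\,\omega_1(x,\hat f).
$$
\end{Theorem}

Thus each realization of the band comes with a witness $\hat f$, a member of $\FF$ lying inside the band. If this witness were the true function, no honest band could have much smaller expected width at any point. The witness is the same for all points, so that Theorems~\ref{lower} and \ref{upper} have the following consequence.

\begin{Corollary}\label{minimax}
For every monotone seminorm,
$$
	\Omega_1(\FF)/4\ \le\ R(\FF)\ \le\ 3\,\Omega_\lambda(\FF).
$$
The band of Theorem~\ref{upper} satisfies
$$
	\|\hat u-\hat\ell\|\ \le\ \min\bigl\{3\,\Omega_\lambda(\FF),\ 4(\lambda^\gamma+2)\,R(\FF)\bigr\}
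$$
for all data and all monotone seminorms simultaneously. \hfill$\Box$
\end{Corollary}

Passing from $\Omega_1$ to $\Omega_\lambda$ amounts to dividing the sample size by $\lambda^2$. This is the familiar change from $n$ to $n/\log n$, and it cannot be avoided in general. For let $A$ be the identity, $m=n$, $\sigma=1$ and $\FF=[-c_n,c_n]^n$ with $c_n=(2\log n)^{1/2}$, and consider the maximum norm. Then $\Omega_1(\FF)\le2$. But Theorem~7.1\,(b) of D\"umbgen~(2003) shows that $R(\FF)\ge(2-2\alpha-o(1))c_n$, which is of order $\lambda$.

The relation to kernel methods is as follows. In model (G) let $\psi\in\R^n$ be any vector with $h(x)\le\langle\psi,Ah\rangle$ for all $h\in\FF$, that is, a kernel with nonnegative bias. By the Cauchy--Schwarz inequality,
$$
	u_\lambda(x,\hat f)\ \le\ \langle\psi,A\hat f\rangle+\sigma\lambda\|\psi\|_2 .
$$
A multiscale band has the same form, with $Y$ in place of $A\hat f$. Its critical value grows with the size of the family of kernels. The present band uses all admissible kernels, and their number does not enter $\lambda$.

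The choice of $\hat f$ is essential. Let $A$ be the identity, $\sigma=1$, and let $\FF$ consist of all $f\in\R^n$ with $(\sum_{i\ge2}f(i)^2)^{1/2}\le f(1)\le n$. If $f=0$, the least squares estimator of $f(1)$ equals $(1/2+o_p(1))n^{1/2}$. A ball around that estimator would need a radius of order $n^{1/2}$.

%============================================
\section{Adaptivity and more general classes}
\label{adapt}
%============================================

A minimax statement over $\FF$ leaves open whether the band is needlessly wide at simple functions. We address this question in two ways, and then we relax the assumptions on $\FF$.

\subsection{Adaptivity in terms of subclasses}

\begin{Theorem}\label{subclasses}
Let $\GG_1,\ldots,\GG_M$ be nonempty convex subsets of $\FF$, and redefine
$$
	\lambda:=\bigl(8\log((4mk+2M)/\alpha)\bigr)^{1/2}.
$$
Then $\hat f$ can be chosen such that Theorem~\ref{upper} remains true and, in addition,
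$$
	\sup_{f\in\GG_i}\Ex_f\|\hat u-\hat\ell\|\ \le\ 12\,\Omega_\lambda(\GG_i)\ \le\ 48\,\lambda^\gamma R(\GG_i)
$$
for $1\le i\le M$ and every monotone seminorm.
\end{Theorem}

The subclasses need not be nested, and a polynomial number of them changes $\lambda$ by a constant factor only. For instance, one may list the functions in $\FF$ which satisfy a H\"older condition on a given ball, for a fine grid of exponents, constants and balls. Since the width at one point is a monotone seminorm, the band then adapts to local smoothness as far as any honest band can, up to the stated factor.

\subsection{Local optimality}

Some adaptivity is present without any list of subclasses. For $f\in\FF$ let
$$
	\UU(f):=\bigl\{g\in\FF:\ \ell_\lambda(\cdot,g)-\delta\le f\le u_\lambda(\cdot,g)+\delta\ \mbox{ on }\XX\bigr\}.
$$
Any $g$ in this neighborhood of $f$ satisfies $|g-f|\le2\omega_\lambda(\cdot,g)$ on $\XX$. Our band covers $f$ if and only if $\hat f\in\UU(f)$. Hence Theorems~\ref{lower} and \ref{upper} give the following result.

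\begin{Corollary}\label{local}
Let $f\in\FF$ be the true function. With probability at least $1-\alpha$, the band of Theorem~\ref{upper} covers $f$ and satisfies
$$
	\|\hat u-\hat\ell\|\ \le\ 4(\lambda^\gamma+2)\,R(\UU(f))
$$
for all monotone seminorms. \hfill$\Box$
\end{Corollary}

One might hope to replace $\omega_1(x,\hat f)$ in Theorem~\ref{upper} with $\omega_1(x,f)$. Cai et al.~(2013) achieve this for a single value of a univariate isotonic or convex function. For general convex classes it is impossible, by a power of $n$.

\begin{Theorem}\label{impossible}
In model (G) let $\FF$ consist of all $f$ on $\{0,1,\ldots,n\}$ with $0\le f(0)\le f(i)\le\sigma/10$ for $1\le i\le n$, and let $Af=(f(i))_{i=1}^n$. For any honest band $(\tilde\ell,\tilde u)$ there is an $f\in\FF$ such that
$$
	\omega_1(0,f)\le\sigma\lfloor n^{1/2}\rfloor^{-1/2}
	\quad\mbox{but}\quad
	\Pr_f\bigl\{\tilde u(0)-\tilde\ell(0)\ge\sigma/10\bigr\}\ge5/8 .
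$$
\end{Theorem}

\subsection{Unions of convex classes}

Restrictions such as unimodality on a grid, or a bound on the number of inflection points, define a finite union of convex classes. We suppose that the model is defined on the convex hull of this union.

\begin{Theorem}\label{unions}
Let $\FF$ be the union of nonempty convex classes $\FF_1,\ldots,\FF_M$, each of diameter at most $k^{1/2}$, where $k\ge2$. Let $\lambda:=(8\log(4mkM/\alpha))^{1/2}$. There are an honest band and an estimator $\hat g\in\FF$ such that, for all data,
$$
	\hat u-\hat\ell\ \le\ 3\,\omega_{3\lambda}(\cdot,\hat g)\quad\mbox{on }\XX .
$$
\end{Theorem}

By Theorem~\ref{lower}, the width of this band in any monotone seminorm is at most $12$ times the minimax width in the model with noise level $3\lambda\sigma$, or with $\lfloor n/(9\lambda^2)\rfloor$ observations, respectively.

\subsection{Unbounded classes}

In model (G) many shape restrictions define cones, so that $D=\infty$. A crude preliminary confidence ball reduces this case to the previous one.

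\begin{Theorem}\label{unbounded}
In model (G) let $\FF$ be an arbitrary convex class. Put $k:=\lceil16n/\alpha\rceil$ and $\lambda':=4\log(8mk/\alpha)^{1/2}$. There are a randomized honest band and a randomized estimator $\hat f\in\FF$ such that always
$$
	\hat u-\hat\ell\ \le\ 3\,\omega_{\lambda'}(\cdot,\hat f)\quad\mbox{on }\XX .
$$
In particular, $\|\hat u-\hat\ell\|\le12\lambda'R(\FF)$ for every monotone seminorm.
\end{Theorem}

%=====================
\section{Two examples}
\label{examples}
%=====================

In a given problem the band is nearly optimal by Corollary~\ref{minimax}. To find out how wide it is, one only has to bound the deterministic quantity $\omega_\lambda$. We do this for one example in each model, with $n\ge2$.

\subsection{Additive isotonic regression with many covariates}

Let $Y_i=f(X_i)+\sigma\epsilon_i$ with design points $X_i\in[0,1]^p$ and independent standard gaussian errors. Let $\FF$ consist of all functions
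$$
	f(z)=f_0+\sum_{l=1}^pf_l(z_l)
$$
with values in $[0,1]$, where $f_0$ is a constant, and $f_1,\ldots,f_p$ are non-decreasing with integral zero. There is no sparsity assumption. We apply Theorem~\ref{upper} to the $m=p(n+1)$ functionals $f_l(x)$, $x\in\{0,1/n,\ldots,1\}$, with $k=\lceil n\max(1,\sigma^{-2})\rceil$. This yields bands $(\hat\ell_l,\hat u_l)$ for all components, which are simultaneously honest for any design.

\begin{Theorem}\label{additive}
Suppose that the $X_i$ are independent with a common distribution under which each coordinate has conditional density at least $c_0>0$ on $[0,1]$, given the other ones. With probability at least $1-1/n$ the design is such that
$$
	\hat u_l(x)-\hat\ell_l(x+b)\ \le\ C\Bigl(\frac{\log(np)}{nb}\Bigr)^{1/2}
$$
for all responses, all $l$, and all grid points $x<x+b$. Here $C=C(c_0,\sigma,\alpha)$.
\end{Theorem}

The choice $b\approx(\log(np)/n)^{1/3}$ bounds the L\'evy distance between $\hat\ell_l$ and $\hat u_l$ by a multiple of $(\log(np)/n)^{1/3}$. As long as $p$ grows polynomially in $n$, this is the order which D\"umbgen~(2003, Section~3) showed to be optimal for one isotonic curve in white noise. Moreover, whenever the band covers $f$, its width at $x$ is at most
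$$
	f_l(x+b)-f_l(x-b)+2C\bigl(\log(np)/(nb)\bigr)^{1/2}
$$
for all grid points $x\pm b$. So it adapts to the local behavior of each component. The distribution of the covariates is used in the proof only.

\subsection{Multiply monotone densities}

For an integer $s\ge1$ let $\FF$ be the class of $s$-monotone densities on $\left]0,\infty\right[$, that is,
$$
	f(y)=\int s\,t^{-s}(t-y)^{s-1}1\{t>y\}\,G(dt)
$$
for some probability measure $G$ on $\left]0,\infty\right[$. The case $s=1$ is that of Hengartner and Stark~(1995). We apply Theorem~\ref{upper} in model (S) with $p_f=f$, $\XX=\{1+i/n:1\le i\le n\}$ and $k=8n$. Let $\|\cdot\|_{(q)}$ be the $L^q$-norm for the uniform distribution on $\XX$.

\begin{Theorem}\label{multiply}
There is a constant $C=C(s,\alpha)$ such that for all data and all $q\in[1,\infty]$,
$$
	\|\hat u-\hat\ell\|_{(q)}\ \le\ C\Bigl(\frac{\log n}{n}\Bigr)^{\beta/(2\beta+1)}
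	\quad\mbox{with }\beta:=s-1+1/q .
$$
\end{Theorem}

%===============
\section{Proofs}
\label{proofs}
%===============

We use the following consequence of Theorem~\ref{key}\,(a) in Section~\ref{decision} and Markov's inequality. For nonempty convex sets $\HH_1,\ldots,\HH_N\subset\FF$ there is an estimator $\hat f\in\FF$ such that for all $f\in\FF$,
\begin{equation}\label{meets}
	\Pr_f\bigl\{d(\hat f,\HH_j)^2<8\log(2N/\alpha)\ \mbox{ for all $j$ with } f\in\HH_j\bigr\}\ \ge\ 1-\alpha .
\end{equation}
Here $d(g,\HH):=\inf_{h\in\HH}d(g,h)$. This estimator takes only countably many values, so all quantities derived from it are measurable.

\medskip
\nin{\bf Proof of Theorem~\ref{lower}.} Let $h\in\FF$ with $d(g,h)\le1$. By (\ref{honest}) and (\ref{tv}), the band contains both $g$ and $h$ with $\Pr_g$-probability at least $1-2\alpha-1/2\ge1/4$. Taking the supremum over $h$, we see that the part of $[\tilde\ell(x),\tilde u(x)]$ above $g(x)$ has expected length at least $(u_1(x,g)-g(x))/4$. The part below $g(x)$ has expected length at least $(g(x)-\ell_1(x,g))/4$. This proves the first assertion. The second follows from Jensen's inequality, $\Ex_g\|\tilde u-\tilde\ell\|\ge\|\Ex_g(\tilde u-\tilde\ell)\|$, applied after truncation if necessary. \hfill$\Box$

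\medskip
\nin{\bf Proof of Theorem~\ref{upper}.} Coverage is trivial at points with $\delta(x)\in\{0,\infty\}$. For any other $x\in\XX$ and $1\le i<k$ let $c_i(x):=\inf_{h\in\FF}h(x)+i\delta(x)$, and consider the nonempty convex sets
\begin{equation}\label{list}
	\{h\in\FF:h(x)\ge c_i(x)\}\quad\mbox{and}\quad\{h\in\FF:h(x)\le c_i(x)\}.
\end{equation}
There are at most $2m(k-1)$ of them. We add copies of $\FF$ to obtain a list of $N=2mk$ sets, and let $\hat f$ be the corresponding estimator. On the event in (\ref{meets}), the ball of radius $\lambda$ around $\hat f$ meets each set of the list which contains $f$.

Suppose that this event occurs. If $f(x)<c_1(x)$, then $f(x)\le\hat f(x)+\delta(x)\le\hat u(x)$. Otherwise let $i<k$ be maximal with $c_i(x)\le f(x)$. The ball contains some $h\in\FF$ with $h(x)\ge c_i(x)$. Hence
$$
	f(x)\ \le\ c_i(x)+\delta(x)\ \le\ u_\lambda(x,\hat f)+\delta(x)\ =\ \hat u(x).
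$$
In the same way $f(x)\ge\hat\ell(x)$. The bounds for the width follow from (\ref{delta}) and (\ref{scale}). \hfill$\Box$

\medskip
\nin{\bf Proof of Theorem~\ref{subclasses}.} We append $\GG_1,\ldots,\GG_M$ to the preceding list, so that $N=2mk+M$. The proof of Theorem~\ref{upper} is unaffected. Let $f\in\GG_i$ and $\Delta:=d(\hat f,\GG_i)$. Theorem~\ref{key}\,(a) and Jensen's inequality yield $\Ex_f\Delta^2\le8\log(2N)\le\lambda^2$. For any $r>\Delta$ there is a $g\in\GG_i$ with $d(\hat f,g)\le r$, and then
$$
	\hat u-\hat\ell\ \le\ 3\,\omega_\lambda(\cdot,\hat f)\ \le\ 3\,\omega_{\lambda+r}(\cdot,g)\ \le\ 3(1+r/\lambda)^2\,\omega_\lambda(\cdot,g).
$$
Thus $\Ex_f\|\hat u-\hat\ell\|\le3\,\Ex_f(1+\Delta/\lambda)^2\,\Omega_\lambda(\GG_i)\le12\,\Omega_\lambda(\GG_i)$. The remaining inequality follows from (\ref{scale}) and Theorem~\ref{lower}. \hfill$\Box$

\medskip
\nin{\bf Proof of Theorem~\ref{impossible}.} Let $s:=\lfloor n^{1/2}\rfloor$ and $g:\equiv\sigma/10$. For a set $S\subset\{1,\ldots,n\}$ with $s$ elements let $f_S$ be zero on $S\cup\{0\}$ and equal to $g$ elsewhere. Any $h\in\FF$ satisfies $d(f_S,h)\ge s^{1/2}h(0)/\sigma$. Hence $\omega_1(0,f_S)\le\sigma s^{-1/2}$.

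Let $Q$ be the average of the distributions $\Pr_{f_S}$, and let $S,S'$ be independent and uniformly distributed. The moment generating function of the hypergeometric variable $\#(S\cap S')$ is dominated by the binomial one (Hoeffding 1963, Theorem~4). Therefore
$$
	\Ex_g\Bigl(\frac{dQ}{d\Pr_g}\Bigr)^2
	=\Ex\exp\bigl(\#(S\cap S')/100\bigr)
	\le\bigl(1+(e^{1/100}-1)s/n\bigr)^s\le1.02 .
$$
So the total variation distance between $Q$ and $\Pr_g$ is at most $0.02^{1/2}/2<1/8$. It follows that $\Pr_{f_S}\{\tilde u(0)\ge\sigma/10\}\ge7/8-\alpha$ for some $S$. Since $\Pr_{f_S}\{\tilde\ell(0)\le0\}\ge1-\alpha$, both events occur with probability at least $7/8-2\alpha\ge5/8$. \hfill$\Box$

\medskip
\nin{\bf Proof of Theorem~\ref{unions}.} For each $i$ define $\delta_i$ and the list of $2mk$ sets as in the proof of Theorem~\ref{upper}, with $\FF_i$ in place of $\FF$. This list includes $\FF_i$ itself. The convex hull of $\FF$ has finite diameter. We apply (\ref{meets}) to this hull and all $N=2mkM$ sets.

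Let $B$ be the ball of radius $\lambda$ around the resulting estimator, and let $I:=\{i:\FF_i\cap B\ne\emptyset\}$. If $I$ is empty, let $\hat\ell=\hat u=\hat g$ be a fixed member of $\FF$. Otherwise choose $\hat g\in\FF\cap B$ and put
$$
	\hat\ell(x):=\min_{i\in I}\Bigl(\inf_{h\in\FF_i\cap B}h(x)-\delta_i(x)\Bigr),
	\qquad
	\hat u(x):=\max_{i\in I}\Bigl(\sup_{h\in\FF_i\cap B}h(x)+\delta_i(x)\Bigr).
$$
If $f\in\FF_i$, then $i\in I$ on the event in (\ref{meets}), and coverage follows as before.

As for the width, all members of $B$ are within distance $2\lambda$ of $\hat g$. For $i\in I$ apply (\ref{delta}) to the class $\FF_i$ and a function in $\FF_i\cap B$. This shows that $\delta_i\le\omega_{2\lambda+1}(\cdot,\hat g)$. Hence $\hat u-\hat\ell\le3\omega_{2\lambda+1}(\cdot,\hat g)\le3\omega_{3\lambda}(\cdot,\hat g)$. \hfill$\Box$

\medskip
\nin{\bf Proof of Theorem~\ref{unbounded}.} Let $\xi\sim\NN_n(0,I)$ be independent of $Y$. Then $Y+\sigma\xi$ and $Y-\sigma\xi$ are independent with distribution $\NN_n(Af,2\sigma^2I)$. Let $Y'$ be the point of $\sigma\mathbb Z^n$ nearest to $Y+\sigma\xi$. Then $\Ex\|Y'-Af\|_2^2\le(2^{1/2}+1/2)^2n\sigma^2\le4n\sigma^2$. By Markov's inequality, the convex class
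$$
	\FF':=\{h\in\FF:\|Ah-Y'\|_2^2\le8n\sigma^2/\alpha\}
$$
contains $f$ with probability at least $1-\alpha/2$. At noise level $2^{1/2}\sigma$ its squared diameter is at most $16n/\alpha\le k$.

Given $Y'$, we apply Theorem~\ref{upper} to $\FF'$ and $Y-\sigma\xi$, with $\alpha/2$ in place of $\alpha$. If $\FF'$ is empty, we let $\hat\ell=\hat u=\hat f$ be a fixed member of $\FF$. The resulting band is honest for $\FF$. In the original metric its radius is $\lambda'$, and the moduli for $\FF'$ do not exceed those for $\FF$. The last assertion follows from (\ref{scale}) and Theorem~\ref{lower}. \hfill$\Box$

\medskip
\nin{\bf Proof of Theorem~\ref{additive}.} Let $L:=\log(np)$, and let $C$ denote generic constants depending on $(c_0,\sigma,\alpha)$. We have $\lambda^2\le CL$, $|f_l|\le1$ and $\delta\le2/n$. Hence we may assume that $nb\ge L$.

Let $P$ be the distribution of $X_1$, let $P_n$ be the empirical distribution of the design, and let $\varphi_l(z)$ be the conditional density of the $l$-th coordinate. For $J=[x,x+b]$ put
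$$
	w(z):=\bigl(b^{-1}1\{z_l\in J\}-1\bigr)/\varphi_l(z).
$$
Integration over $z_l$ shows that $P(wh)=b^{-1}\int_Jh_l$ for all $h\in\FF$, and that $P|w|\le2$. Moreover $|w|\le(c_0b)^{-1}$, whence $Pw^2\le C/b$.

For any coordinate $j$ and either sign, the function $t\mapsto P(w^\pm1\{z_j>t\})$ is continuous and monotone. Choose $n+1$ thresholds, from $-1$ to $1$, between which it changes by at most $2/n$. We apply Bernstein's inequality at these thresholds, for all $l$, $J$, $j$ and both signs. This involves at most $2p^2n^2(n+1)$ events. By monotonicity in $t$ it follows that, with probability at least $1-1/n$,
$$
	\bigl|(P_n-P)(w^\pm1\{z_j>t\})\bigr|\ \le\ C(L/(nb))^{1/2}\quad\mbox{for all } l,\ J,\ j\mbox{ and } t\in\R .
$$
Taking limits gives the same bound with $z_j\ge t$ in place of $z_j>t$. Every $h\in\FF$ is a mixture of such indicator functions, the constants $0$ and $1$ included. Thus $|(P_n-P)(wh)|\le C(L/(nb))^{1/2}$ for all $h\in\FF$. Also $P_n|w|\le C$, so that $P_nw^2\le C/b$.

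If $d(\hat f,h)\le\lambda$, these bounds and the Cauchy--Schwarz inequality yield
$$
	\Bigl|b^{-1}\int_J(h_l-\hat f_l)\Bigr|
	\ \le\ (P_nw^2)^{1/2}\,\sigma\lambda n^{-1/2}+C(L/(nb))^{1/2}
	\ \le\ C(L/(nb))^{1/2}.
$$
But $h_l(x)\le b^{-1}\int_Jh_l\le h_l(x+b)$. Hence $\hat u_l(x)$ exceeds $b^{-1}\int_J\hat f_l$ by at most $C(L/(nb))^{1/2}$, and $\hat\ell_l(x+b)$ falls short of it by at most the same amount. \hfill$\Box$

\medskip
\nin{\bf Proof of Theorem~\ref{multiply}.} Let $x\in\XX$, $0<b\le1/2$ and $J_x:=[x-b,x+b]$. We claim that
\begin{equation}\label{interior}
	|v(x)|\ \le\ Cb^{-1}\int_{J_x}|v|
\end{equation}
for any function $v$ on $J_x$ whose divided differences of order $s$ all have the same sign. To see this, take the nodes $x$ and $y_i=x-bt_i$ with $t_i\in[(2i-1)/(2s),\,i/s]$, $1\le i\le s$. The coefficients in the corresponding divided difference have absolute values of order $b^{-s}$. Thus one of the numbers $\pm v(x)$ is at most $C\sum_i|v(y_i)|$. If we replace $y_1$ with $x+bt_1$, the coefficient of $v(x)$ changes its sign, and we obtain such a bound for the other number. Averaging over $t_1,\ldots,t_s$ yields (\ref{interior}).

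Now let $g\in\FF$ have mixing distribution $G$. The polynomial
$$
	\pi(y):=\int_{]x+b,\infty[}s\,t^{-s}(t-y)^{s-1}\,G(dt)
$$
has degree less than $s$, and $0\le g-\pi\le Cb^{s-1}G(J_x)$ on $J_x$. All members of $\FF$ are non-increasing densities and thus bounded by $2$ on $J_x$. Hence $d(g,h)\le\lambda$ implies that $\int_{J_x}(h-g)^2\le2\lambda^2/n$. Applying (\ref{interior}) to $v=h-\pi$ gives
$$
	\omega_\lambda(x,g)\ \le\ C\bigl(\lambda(nb)^{-1/2}+b^{s-1}G(J_x)\bigr).
$$

Let $b:=(\log(n)/n)^{1/(2\beta+1)}/2\ge1/(3n)$. Each real number lies in at most $2bn+1\le5bn$ of the intervals $J_x$. Since $G(J_x)\le1$, the function $x\mapsto G(J_x)$ has $\|\cdot\|_{(q)}$-norm at most $(5b)^{1/q}$. Thus $\Omega_\lambda(\FF)\le C(\lambda(nb)^{-1/2}+b^\beta)$. As $\lambda^2\le C\log n$, the assertion follows from Corollary~\ref{minimax}. \hfill$\Box$

%=============================
\section{Some decision theory}
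\label{decision}
%=============================

Let $\HH_1,\ldots,\HH_N$ be nonempty convex subsets of $\FF$, regarded as hypotheses. Any two of them which are far apart can be tested against each other. All these tests together leave a family of hypotheses which contains the true ones and whose members are {\sl pairwise} close. This is too weak for our purpose, because convex sets may intersect pairwise although no point is close to all of them. The next theorem provides such a point.

\begin{Theorem}\label{key}
{\bf (a)} In either model let $\FF$ be convex with finite diameter. There is an estimator $\hat f$, taking countably many values in $\FF$, such that
$$
	\Ex_f\sum_{j\,:\,f\in\HH_j}\exp\bigl(d(\hat f,\HH_j)^2/8\bigr)\ \le\ 2N
	\quad\mbox{for all } f\in\FF .
$$

\nin{\bf (b)} Let $0<c<4$. In model (G) there are classes $\FF$ and hypotheses $\HH_1,\ldots,\HH_N$ such that, as $N\to\infty$,
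$$
	\sup_{\hat f}\ \inf_{f\in\FF}\ \Pr_f\bigl\{d(\hat f,\HH_j)^2\le c\log N\ \mbox{ for all $j$ with } f\in\HH_j\bigr\}\ \to\ 0 .
$$
The supremum is over all estimators with values in $\FF$.
\end{Theorem}

The bound in part (a) involves neither the dimension nor the size of $\FF$ or of the hypotheses. By part (b), the radius $(8\log N)^{1/2}$ cannot be improved asymptotically by more than a factor $2^{1/2}$. We do not know the best constant.

The estimator processes independent, identically distributed observations $Z_1,\ldots,Z_T$ one at a time. In model (S) let $T:=n$ and $Z_t:=Y_t$. In model (G) let $T:=\max(1,\lceil D^4\rceil)$ and
$$
	Z_t:=Y/\sigma+T^{1/2}(\xi_t-\bar\xi).
$$
Here $\xi_1,\ldots,\xi_T\sim\NN_n(0,I)$ are independent of each other and of $Y$, and $\bar\xi$ is their mean. Computing covariances shows that the $Z_t$ are independent with distribution $\NN_n(Af/\sigma,TI)$. In both models we write
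$$
	\eta:=\exp(1/(8T))\quad\mbox{and}\quad d_j(g):=d(g,\HH_j).
$$
Each function $d_j^2$ is convex on $\FF$, because $d^2$ is jointly convex and $\HH_j$ is convex. One step of the construction is described in the following lemma, which is proved in Section~\ref{optim}.

\begin{Lemma}\label{step}
Let $\mu\in\R^N$ be a probability vector with positive components. There are a function $g\in\FF$ and measurable functions $\phi_1,\ldots,\phi_N$ with values in $\left]0,\infty\right[$ such that
\begin{eqnarray}
	\sum_{j=1}^N\mu_j\,\Ex_f\,\phi_j(Z_1)&\le&\eta\qquad\mbox{for all } f\in\FF,\label{stepA}\\
	\Ex_f\bigl(\phi_j(Z_1)^{-1}\bigr)&\le&\eta\exp\bigl(-d_j(g)^2/(4T)\bigr)\qquad\mbox{for all $j$ and } f\in\HH_j.\label{stepB}
\end{eqnarray}
\end{Lemma}

We shall multiply the weight of $\HH_j$ by $\phi_j(Z_t)$. By (\ref{stepB}), a true hypothesis gains weight as long as the current guess $g$ is far from it. By (\ref{stepA}), the total weight hardly grows. So the guesses cannot stay far from any true hypothesis.

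\medskip
\nin{\bf Proof of Theorem~\ref{key}.} For part (a), enumerate the probability vectors with positive rational components, and fix one solution in Lemma~\ref{step} for each of them. Let $W_{0,j}:=1$. For $t=1,\ldots,T$ let $\mu_t$ be the first vector in the enumeration such that
$$
	W_{t-1,j}\ \le\ \eta\,\mu_{t,j}\sum_{i=1}^NW_{t-1,i}\quad\mbox{for all } j .
$$
It exists because $\eta>1$. Let $g_t$ and $\phi_{t,1},\ldots,\phi_{t,N}$ be the corresponding solution. These are determined by $Z_1,\ldots,Z_{t-1}$. Put
$$
	W_{t,j}:=W_{t-1,j}\,\phi_{t,j}(Z_t)
	\qquad\mbox{and}\qquad
	\hat f:=\frac1T\sum_{t=1}^Tg_t .
$$

Conditioning on the past and using (\ref{stepA}) shows that $\Ex_f\sum_jW_{t,j}\le\eta^2\,\Ex_f\sum_jW_{t-1,j}$. Hence
$$
	\Ex_f\sum_{j=1}^NW_{T,j}\ \le\ N\eta^{2T}\ =\ Ne^{1/4}.
$$
On the other hand, let
$$
	V_j:=\prod_{t=1}^T\phi_{t,j}(Z_t)^{-1}\exp\bigl(d_j(g_t)^2/(4T)\bigr).
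$$
If $f\in\HH_j$, then (\ref{stepB}) and the same conditioning yield $\Ex_fV_j\le\eta^T=e^{1/8}$. By convexity of $d_j^2$,
$$
	\exp\bigl(d_j(\hat f)^2/8\bigr)
	\ \le\ \exp\Bigl(\frac1{8T}\sum_{t=1}^Td_j(g_t)^2\Bigr)
	\ =\ (W_{T,j}V_j)^{1/2}
	\ \le\ \frac{W_{T,j}+V_j}2 .
$$
We sum over all $j$ with $f\in\HH_j$ and take expectations. This gives the asserted inequality with the smaller bound $N(e^{1/4}+e^{1/8})/2<5N/4$. In model (S) the proof of part (a) is complete.

In model (G) it remains to remove the randomization. The vector $\bar v:=\Ex(A\hat f\,|\,Y)$ is an integral over $\xi_1,\ldots,\xi_T$ and does not involve $f$. It belongs to $A\FF$, since this is a bounded convex subset of $\R^n$. The expression $\exp(d_j(g)^2/8)$ is a convex function of $Ag$. By Jensen's inequality the bound $5N/4$ persists if $A\hat f$ is replaced with $\bar v$. Finally we replace $\bar v$ with a nearby point $Ah$, where $h$ is taken from a fixed countable subset of $\FF$ whose image is dense in $A\FF$. Since $d_j\le D$, this can be done so that each summand grows by a factor of at most $3/2$.

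For part (b) let $N=n$, $\sigma=1$, and let $A$ be the identity. Choose $c<c'<4$, and put $a:=(c'\log n)^{1/2}$, $s:=\lfloor n^{1/2}\rfloor$,
$$
	\FF:=\Bigl\{f\in[0,a]^n:\sum_jf(j)\le sa\Bigr\},
	\qquad
	\HH_j:=\{f\in\FF:f(j)=a\}.
$$
Let $\hat S:=\{j:d(\hat f,\HH_j)^2\le c\log n\}$. On this set $\hat f\ge a(1-(c/c')^{1/2})$. Thus $\#\hat S\le Cs$ for an integer $C=C(c,c')$.

Now let $f=a1_S$ with a uniformly distributed set $S$ of $s$ indices. The posterior probability of $S\subset\hat S$ is proportional to the $s$-th elementary symmetric polynomial in the numbers $\exp(aY_j)$, $j\in\hat S$. It is maximal if $\hat S$ consists of the indices of the $Cs$ largest observations. Let $\theta:=\Pr\{\NN(0,1)>a/2\}=n^{-c'/8+o(1)}$. Then $s\theta\to\infty$ and $(n-s)\theta/s\to\infty$. With probability tending to one, some $j\in S$ has $Y_j<a/2$, while more than $Cs$ observations exceed $a/2$. In that case even the optimal set $\hat S$ does not contain $S$. \hfill$\Box$

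%=======================================
\section{A related optimization problem}
\label{optim}
%=======================================

The function $g$ in Lemma~\ref{step} is a weighted compromise between the hypotheses. In model (G) it nearly minimizes $\sum_j\mu_jd_j(g)^2$. In model (S) it nearly maximizes the weighted geometric mean of its affinities to the sets $\HH_j$. Up to a constant factor, $\phi_j$ approximates the square root of the likelihood ratio between $g$ and the nearest member of $\HH_j$, which is the test statistic of Le~Cam and Birg\'e. Inequality (\ref{stepB}) expresses optimality of this nearest member, and (\ref{stepA}) expresses optimality of $g$.

\medskip
\nin{\bf Proof of Lemma~\ref{step} in model (G).} Let $K$ and $K_j$ be the closures of $A\FF/\sigma$ and $A\HH_j/\sigma$. These sets are compact and convex. Let $v_o$ minimize $\sum_j\mu_j\,{\rm dist}(v,K_j)^2$ over $v\in K$, and let $v_o+a_j$ be the projection of $v_o$ onto $K_j$. The gradient of the objective function at $v_o$ equals $-2\sum_j\mu_ja_j$. Hence
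$$
	\sum_j\mu_j\langle a_j,v-v_o\rangle\le0\ \mbox{ for } v\in K,
	\qquad
	\langle a_j,v-v_o\rangle\ge\|a_j\|_2^2\ \mbox{ for } v\in K_j .
$$
We define
$$
	\phi_j(z):=\exp\Bigl(\frac{\langle a_j,z-v_o\rangle}{2T}-\frac{\|a_j\|_2^2}{8T}\Bigr).
$$
For $f\in\FF$ let $\theta_j:=\langle a_j,Af/\sigma-v_o\rangle/(2T)$. Since $Z_1\sim\NN_n(Af/\sigma,TI)$,
$$
	\Ex_f\,\phi_j(Z_1)=\exp(\theta_j),
	\qquad
	\Ex_f\bigl(\phi_j(Z_1)^{-1}\bigr)=\exp\bigl(-\theta_j+\|a_j\|_2^2/(4T)\bigr).
$$
We have $\sum_j\mu_j\theta_j\le0$ and $|\theta_j|\le D^2/(2T)$. Hoeffding's lemma yields
$$
	\sum_j\mu_j\exp(\theta_j)\ \le\ \exp\bigl(D^4/(8T^2)\bigr)\ \le\ \eta ,
$$
which is (\ref{stepA}). If $f\in\HH_j$, then $\theta_j\ge\|a_j\|_2^2/(2T)$, so that $\Ex_f(\phi_j(Z_1)^{-1})\le\exp(-\|a_j\|_2^2/(4T))$. Since $\|a_j\|_2={\rm dist}(v_o,K_j)$ and $\eta>1$, inequality (\ref{stepB}) holds for any $g\in\FF$ with $Ag/\sigma$ sufficiently close to $v_o$. \hfill$\Box$

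\medskip
\nin{\bf Proof of Lemma~\ref{step} in model (S).} We may assume that $\nu$ is a probability measure. The functions
$$
	\rho_j(g):=\sup_{h\in\HH_j}\rho(g,h)=1-d_j(g)^2/(8n)
$$
are concave on $\FF$. Let $K$ be the closure of the set of all $r\in[0,1]^N$ such that, for some $g\in\FF$, $r_j\le\rho_j(g)$ for all $j$. This set is compact and convex. It contains $(1/N,\ldots,1/N)$, as one sees by averaging one member of each $\HH_j$. Let $r^*$ maximize $\sum_j\mu_j\log r_j$ over $K$. Then all $r_j^*$ are positive. With $w_j:=\mu_j/r_j^*$, differentiation along segments in $K$ shows that
\begin{equation}\label{nash}
	\sum_jw_j\rho_j(g)\ \le\ 1\ =\ \sum_jw_jr_j^*\quad\mbox{for all } g\in\FF .
\end{equation}
We write $\bar w:=\sum_jw_j$.

Next we use the minimax theorem of Fan~(1953, Theorem~2) in the following form. Let $\Psi$ be a compact convex subset of a Hausdorff topological vector space, and let $\Theta$ be any convex set. If $S:\Psi\times\Theta\to\R$ is convex and lower semicontinuous in its first argument and concave in its second, then $\min_\Psi\sup_\Theta S=\sup_\Theta\min_\Psi S$.

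For $0<\epsilon<1$ let $\Psi$ be the set of all $\psi\in L^2(\nu)^N$ with $\epsilon\le\psi_j\le1/\epsilon$. It is convex and weakly compact. Let $\Theta:=\FF\times\HH_1\times\cdots\times\HH_N$ and
$$
	S(\psi;f,h_1,\ldots,h_N):=\sum_jw_j\int\bigl(\psi_jp_f+p_{h_j}/\psi_j\bigr)\,d\nu .
$$
This is affine on $\Theta$. On $\Psi$ it is convex and, by dominated convergence, continuous in norm. Hence it is weakly lower semicontinuous. For $a,b\ge0$,
$$
	\min_{\epsilon\le t\le1/\epsilon}(ta+b/t)\ \le\ 2(ab)^{1/2}+\epsilon(a+b),
$$
as one sees by truncating $t=(b/a)^{1/2}$. Together with (\ref{nash}) this gives $\min_\Psi S\le2+2\epsilon\bar w$ on $\Theta$. By the minimax theorem there is a $\psi\in\Psi$ such that
\begin{equation}\label{saddle}
	\sum_jw_j\Bigl(\int\psi_jp_f\,d\nu+b_j\Bigr)\ \le\ 2+2\epsilon\bar w\quad\mbox{for all } f\in\FF ,
\end{equation}
where $b_j:=\sup_{h\in\HH_j}\int p_h/\psi_j\,d\nu$.

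We show that $b_j\to r_j^*$ as $\epsilon\downarrow0$. Since $r^*\in K$, there are $g\in\FF$ and $h_j\in\HH_j$, depending on $\epsilon$, with $\rho(g,h_j)\ge r_j^*-\epsilon$ for all $j$. Let
$$
	y_j:=(\psi_jp_g)^{1/2}\quad\mbox{and}\quad z_j:=(p_{h_j}/\psi_j)^{1/2},
$$
so that $\langle y_j,z_j\rangle=\rho(g,h_j)$. Inequality (\ref{saddle}) with $f=g$ can be rewritten as
$$
	\sum_jw_j\Bigl(\|y_j-z_j\|_2^2+\bigl(b_j-\|z_j\|_2^2\bigr)+2\bigl(\langle y_j,z_j\rangle-r_j^*+\epsilon\bigr)\Bigr)\ \le\ 4\epsilon\bar w .
$$
All three terms in each summand are nonnegative, and the $w_j$ do not depend on $\epsilon$. So each term tends to zero. Moreover $\|z_j\|_2^2\le b_j$ stays bounded by (\ref{saddle}). Consequently
$$
	b_j\ =\ \|z_j\|_2^2+o(1)\ =\ \langle y_j,z_j\rangle+o(1)\ =\ r_j^*+o(1).
$$

Finally let $\phi_j:=\psi_j/r_j^*$. By (\ref{saddle}) and (\ref{nash}),
$$
	\sup_{f\in\FF}\ \sum_j\mu_j\,\Ex_f\,\phi_j(Z_1)\ \le\ 2+2\epsilon\bar w-\sum_jw_jb_j\ =\ 1+o(1).
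$$
Since $\rho_j(g)\ge r_j^*-\epsilon$ and $r_j^*>0$, we also have
$$
	\sup_{f\in\HH_j}\Ex_f\bigl(\phi_j(Z_1)^{-1}\bigr)\ =\ r_j^*b_j
	\ \le\ (1+o(1))\,\rho_j(g)^2
	\ \le\ (1+o(1))\exp\bigl(-d_j(g)^2/(4n)\bigr).
$$
As $T=n$ and $\eta>1$, both (\ref{stepA}) and (\ref{stepB}) hold for sufficiently small $\epsilon$. \hfill$\Box$

%=======================
\subsection*{References}
%=======================

\begin{description}
\item[]{\sc Batlle, P., P. Patil, M. Stanley, H. Owhadi and M. Kuusela} (2023).
	Optimization-based frequentist confidence intervals for functionals in constrained inverse problems: Resolving the Burrus conjecture. arXiv:2310.02461
\item[]{\sc Birg\'e, L.} (1984).
	Sur un th\'eor\`eme de minimax et son application aux tests.
	{\sl Probab. Math. Statist.}~{\bf 3}, 259--282
\item[]{\sc Bousquet, O., M. Braverman, K. Efremenko, G. Kol and S. Moran} (2021).
	Statistically near-optimal hypothesis selection.
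	{\sl Proc. 62nd IEEE Symposium on Foundations of Computer Science}
\item[]{\sc Bousquet, O., D. Kane and S. Moran} (2019).
	The optimal approximation factor in density estimation.
	{\sl Proc. 32nd Conference on Learning Theory}
\item[]{\sc Cai, T.T. and M.G. Low} (2004).
	An adaptation theory for nonparametric confidence intervals.
	{\sl Ann. Statist.}~{\bf 32}, 1805--1840
\item[]{\sc Cai, T.T., M.G. Low and Y. Xia} (2013).
	Adaptive confidence intervals for regression functions under shape constraints.
	{\sl Ann. Statist.}~{\bf 41}, 722--750
\item[]{\sc Datta, A., S. Mukherjee and B. Sen} (2024).
	Optimal confidence bands for shape-restricted regression in multidimensions. arXiv:2401.12753
\item[]{\sc Davies, P.L.} (1995).
	Data features.
	{\sl Statistica Neerlandica}~{\bf 49}, 185--245
\item[]{\sc Donoho, D.L.} (1994).
	Statistical estimation and optimal recovery.
	{\sl Ann. Statist.}~{\bf 22}, 238--270
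\item[]{\sc Donoho, D.L. and R.C. Liu} (1991).
	Geometrizing rates of convergence, II.
	{\sl Ann. Statist.}~{\bf 19}, 633--667
\item[]{\sc Doss, C.R. and R.O. VandenBerg} (2026).
	Adaptive confidence bands for a continuous treatment effect curve under shape constraints. arXiv:2611.33440
\item[]{\sc D\"umbgen, L.} (2003).
	Optimal confidence bands for shape-restricted curves.
	{\sl Bernoulli}~{\bf 9}, 423--449. Updated version: arXiv:1312.6466
\item[]{\sc D\"umbgen, L. and R.B. Johns} (2004).
	Confidence bands for isotonic median curves using sign tests.
	{\sl J. Comp. Graph. Statist.}~{\bf 13}, 519--533
\item[]{\sc Fan, K.} (1953).
	Minimax theorems.
	{\sl Proc. Nat. Acad. Sci. USA}~{\bf 39}, 42--47
\item[]{\sc Freund, Y. and R.E. Schapire} (1999).
	Adaptive game playing using multiplicative weights.
	{\sl Games Econom. Behav.}~{\bf 29}, 79--103
\item[]{\sc Goldenshluger, A., A. Juditsky and A. Nemirovski} (2015).
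	Hypothesis testing by convex optimization.
	{\sl Electron. J. Statist.}~{\bf 9}, 1645--1712
\item[]{\sc Hengartner, N.W. and P.B. Stark} (1995).
	Finite-sample confidence envelopes for shape-restricted densities.
	{\sl Ann. Statist.}~{\bf 23}, 525--550
\item[]{\sc Hoeffding, W.} (1963).
	Probability inequalities for sums of bounded random variables.
	{\sl J. Amer. Statist. Assoc.}~{\bf 58}, 13--30
\item[]{\sc Juditsky, A. and A. Nemirovski} (2009).
	Nonparametric estimation by convex programming.
	{\sl Ann. Statist.}~{\bf 37}, 2278--2300
\item[]{\sc Le Cam, L.} (1973).
	Convergence of estimates under dimensionality restrictions.
	{\sl Ann. Statist.}~{\bf 1}, 38--53
\item[]{\sc Low, M.G.} (1997).
	On nonparametric confidence intervals.
	{\sl Ann. Statist.}~{\bf 25}, 2547--2554
\item[]{\sc Stark, P.B.} (1992).
	Inference in infinite-dimensional inverse problems: Discretization and duality.
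	{\sl J. Geophys. Res.}~{\bf 97}, 14055--14082
\end{description}

\end{document}
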